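\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

\title{A short proof of the global stability criterion for the Lotka reactions with generalized mass-action kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
With power-law kinetics, the Lotka reactions give rise to a planar ODE with six real exponents.
Boros, Hofbauer, and M\"uller determined the exponents for which its positive equilibrium is globally asymptotically stable for all rate constants.
We give a short proof of their theorem.
It rests on two explicit Lyapunov functions, one for each sign of the feedback between the species,
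and needs no phase portraits and no Poincar\'e-Bendixson theory.

\medskip\noindent
{\bf Keywords:} chemical reaction network $\cdot$ power-law kinetics $\cdot$ global stability $\cdot$ Lyapunov function
\end{abstract}


\section{Introduction}

Lotka~\cite{lotka} showed that a chain of three reactions, two of them autocatalytic, can oscillate without damping.
Power-law versions of his model were investigated by Farkas and Noszticzius~\cite{FN} and Dancs\'o et al.~\cite{DFFS},
who obtained first integrals and local stability results.
They are among the smallest generalized mass-action systems in the sense of M\"uller and Regensburger~\cite{MR}.

The global question was settled by Boros, Hofbauer, and M\"uller.
Their main result \cite[Theorem~5]{BHM} lists the kinetic orders for which the positive equilibrium is globally asymptotically stable for all rate constants.
The proof excludes closed orbits by the Bendixson-Dulac test and inspects nine nullcline configurations.
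In the boundary cases, it uses a Lyapunov function and the explicit orbits of two auxiliary ODEs.
Together with Regensburger, the same authors extended the theorem to planar S-systems \cite[Theorem~3]{BHMR}.
There, symmetries reduce the number of boundary cases, but the Dulac function, the nine phase portraits, and an auxiliary ODE remain.

We prove the full theorem by distinguishing only the sign of the feedback between the two species.
If the feedback is not negative, a weighted maximum norm of the logarithmic concentrations decreases.
If it is negative, the first integral $V$ of the conservative case decreases.
The sublevel sets of $V$ need not be compact, but $V$ provides a one-sided bound,
and passing this bound around the feedback loop provides the other three.
Finally, one integral estimate yields non-convergent solutions in the boundary cases.

Neither Lyapunov function is new.
Weighted maximum norms are a standard tool for diagonally dominant and monotone systems, see for example~\cite{FBJ}.
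The function $V$ goes back to~\cite{FN} and, for the classical predator-prey system, to Volterra.
In \cite{BHM,BHMR}, it is used only when a diagonal entry of the Jacobian matrix vanishes,
and it is combined there with the signs of the vector field to confine solutions.
Our point is that $V$ also works when both diagonal entries are negative, which makes the phase plane analysis unnecessary.
The underlying device, freezing one variable at its equilibrium value, is familiar from population dynamics.
See Korobeinikov~\cite{K} and, for the same cancellation in Kolmogorov systems, Bors and Sta\'nczy~\cite{BS}.

Section~\ref{sec:ode} introduces and scales the ODE, Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them.
The Appendix shows that the argument also covers planar S-systems.
We do not revisit the separate results of~\cite{BHM} on bifurcations and on a special family with fixed rate constants.


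\section{The Lotka reactions as a power-law system} \label{sec:ode}

Let the reactions ${\sf 0} \to n{\sf X}$, $n{\sf X} \to {\sf Y}$, and ${\sf Y} \to {\sf 0}$ have power-law rates.
The concentrations $(x,y) \in \R^2_+ = (0,\infty)^2$ then satisfy
\begin{align} \label{ode}
\dot x &= k_1 \, x^{\al_1} y^{\be_1} - k_2 \, x^{\al_2} y^{\be_2} , \\
\dot y &= k_3 \, x^{\al_2} y^{\be_2} - k_4 \, x^{\al_3} y^{\be_3} \nonumber
\end{align}
with real exponents and $k = (k_1,k_2,k_3,k_4) \in \R^4_+$.
Prescribing the stoichiometric coefficient $n>0$ amounts to the constraint $k_2 = n k_3$.
In the notation of~\cite{BHM}, let
\[
C =
\begin{pmatrix} a_1 & b_1 \\ a_3 & b_3 \end{pmatrix}
=
\begin{pmatrix} \al_1-\al_2 & \be_1-\be_2 \\ \al_3-\al_2 & \be_3-\be_2 \end{pmatrix} .
\]
Throughout, we assume $\det C \neq 0$.
The equilibrium equations $x^{a_1}y^{b_1} = k_2/k_1$ and $x^{a_3}y^{b_3} = k_3/k_4$ are linear in $(\ln x,\ln y)$ with matrix $C$,
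so there is exactly one positive equilibrium $(x^*,y^*)$.

As in~\cite{BHM}, we divide the vector field by $(k_2/x^*) \, x^{\al_2}y^{\be_2}$ and measure $x$ and $y$ in units of $x^*$ and $y^*$.
This gives the orbitally equivalent ODE
\begin{align} \label{ode_K}
\dot x &= x^{a_1} y^{b_1} - 1 , \\
\dot y &= K \left( 1 - x^{a_3} y^{b_3} \right) \nonumber
\end{align}
with $K = \frac{k_3 x^*}{k_2 y^*}$ and equilibrium $(1,1)$.
Every $K>0$ occurs even under the constraint $k_2 = n k_3$:
for $k = \big(n (nK)^{-a_1}, \, n, \, 1, \, (nK)^{-a_3}\big)$, the equilibrium is $(x^*,y^*) = (nK,1)$.


\section{Main results} \label{sec:results}

{\em Global asymptotic stability} means Lyapunov stability together with convergence of all solutions in $\R^2_+$ to the equilibrium.
This property depends only on the oriented orbits, since a solution that stays in a compact subset of $\R^2_+$ exists for all positive times.
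Hence we may work with the ODE~\eqref{ode_K}.
Its Jacobian matrix at $(1,1)$ is
\begin{equation} \label{J}
J = \begin{pmatrix} a_1 & b_1 \\ -K a_3 & -K b_3 \end{pmatrix} ,
\end{equation}
so the feedback between the two species is negative if and only if $a_3 b_1 > 0$.
We treat the two alternatives for an arbitrary fixed $K>0$.

\begin{prop} \label{prop:dominant}
Let $a_1 < 0 < b_3$, $a_3 b_1 \le 0$, and $\det C < 0$.
Then the equilibrium of the ODE~\eqref{ode_K} is globally asymptotically stable.
\end{prop}

\begin{prop} \label{prop:negative}
Let $a_1 \le 0 \le b_3$ and $a_3 b_1 > 0$.
Then the equilibrium of the ODE~\eqref{ode_K} is globally asymptotically stable if and only if
\begin{equation} \label{cond}
(a_1,b_3) \neq (0,0), \qquad
a_3 \le -1 \text{ if } a_1 = 0, \qquad
b_1 \le -1 \text{ if } b_3 = 0 .
\end{equation}
\end{prop}

Together with linearization, the two propositions give the theorem of Boros, Hofbauer, and M\"uller.

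\begin{thm}[{\cite[Theorem~5]{BHM}}] \label{thm:main}
For the ODE~\eqref{ode} with $\det C \neq 0$ and for any $n>0$, the three conditions below are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The equilibrium $(x^*,y^*)$ is globally asymptotically stable for every $k \in \R^4_+$.
\item The equilibrium $(x^*,y^*)$ is globally asymptotically stable for every $k \in \R^4_+$ satisfying $k_2 = n k_3$.
\item $\det C < 0$, and one of the following holds:
\begin{itemize}
\item $a_1 < 0 < b_3$;
\item $a_1 < 0 = b_3$, $a_3 < 0$, $b_1 \le -1$;
\item $a_1 = 0 < b_3$, $a_3 \le -1$, $b_1 < 0$.
\end{itemize}
\end{enumerate}
\end{thm}


\section{Proofs} \label{sec:proofs}

We use two textbook facts.
First, the Jacobian matrix at a Lyapunov stable equilibrium has no eigenvalue with positive real part.
The second is the Lyapunov-LaSalle principle (see, for example, \cite[Section~6.6]{T}) in the following form.

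\begin{quote}
{\em Let $L \colon \R^2_+ \to [0,\infty)$ be continuous and vanish exactly at $(1,1)$.
Suppose that $L$ is non-increasing along all solutions of the ODE~\eqref{ode_K} and constant only along the equilibrium.
Then $(1,1)$ is Lyapunov stable and attracts every solution whose forward orbit lies in a compact subset of $\R^2_+$.}
\end{quote}

We write $u = \ln x$ and $v = \ln y$. Along solutions of the ODE~\eqref{ode_K},
\begin{equation} \label{signs}
\sign \dot u = \sign (a_1 u + b_1 v)
\quad \text{and} \quad
\sign \dot v = - \sign (a_3 u + b_3 v) .
\end{equation}

\subsection{Dominant diagonal: Proposition~\ref{prop:dominant}}

Under the assumptions, $\det C < 0$ reads $|a_3 b_1| < |a_1| \, b_3$.
Hence there is $\lambda > 0$ with $|b_1| < \lambda |a_1|$ and $\lambda |a_3| < b_3$. Let
\[
N = \max \big( |u|, \lambda |v| \big) .
\]
If $N = |u| > 0$, then $|b_1 v| < |a_1 u|$, and by~\eqref{signs} the derivative of $|u|$ is negative.
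If $N = \lambda |v| > 0$, then $|a_3 u| < |b_3 v|$, and the derivative of $|v|$ is negative.
Thus $N$ strictly decreases along every non-constant solution.
Its sublevel sets are compact, so the Lyapunov-LaSalle principle gives global asymptotic stability. \qed

\subsection{Negative feedback: Proposition~\ref{prop:negative}}

\subsubsection{The Lyapunov function}

Let $\varepsilon = \sign a_3 = \sign b_1$ and
\begin{equation} \label{V}
V(x,y) = K \int_1^x \varepsilon \, (s^{a_3} - 1) \ds + \int_1^y \varepsilon \, (s^{b_1} - 1) \ds .
\end{equation}
Both integrands have the sign of $s-1$.
So both integrals are non-negative, and $V$ vanishes only at $(1,1)$.
We write the ODE~\eqref{ode_K} as
\begin{align*}
\dot x &= (y^{b_1} - 1) + y^{b_1} (x^{a_1} - 1) , \\
\dot y &= - K (x^{a_3} - 1) - K x^{a_3} (y^{b_3} - 1) .
\end{align*}
The contributions of the two first summands to $\dot V$ cancel.
Since $a_1 \le 0 \le b_3$, what remains is
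\begin{align} \label{Vdot}
\dot V &= \varepsilon K \left[ y^{b_1} (x^{a_3}-1)(x^{a_1}-1) - x^{a_3} (y^{b_1}-1)(y^{b_3}-1) \right] \\
&= - K \left[ y^{b_1} \, |x^{a_3}-1| \, |x^{a_1}-1| + x^{a_3} \, |y^{b_1}-1| \, |y^{b_3}-1| \right] \le 0 . \nonumber
\end{align}

\subsubsection{Sufficiency of condition~\eqref{cond}} \label{sec:suff}

Assume~\eqref{cond}, and suppose first that $V$ is constant along a solution.
If $a_1 < 0$, then \eqref{Vdot} gives $x \equiv 1$, and $\dot x = 0$ gives $y \equiv 1$.
If $b_3 > 0$, then \eqref{Vdot} gives $y \equiv 1$, and $\dot y = 0$ gives $x \equiv 1$.
By the Lyapunov-LaSalle principle, it remains to show that $u$ and $w = b_1 v$ are bounded in forward time along every solution.

By~\eqref{signs}, $\dot u$ has the sign of $a_1 u + w$, and $\dot w$ has the sign of $-(a_3 b_1 u + b_3 w)$.
This has two consequences.
\begin{enumerate}[(a)]
\item If $a_1 < 0$ and $w$ is bounded above (below), then $u$ is bounded above (below).
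\item If $b_3 > 0$ and $u$ is bounded above (below), then $w$ is bounded below (above).
\end{enumerate}
Indeed, in (a), $w \le M$ implies $\dot u < 0$ whenever $u > M/|a_1|$.
In (b), $u \le M$ implies $\dot w > 0$ whenever $w < - a_3 b_1 M / b_3$.
The statements in parentheses follow by reversing the inequalities.

By~\eqref{Vdot}, both integrals in~\eqref{V} stay bounded along the solution.
The first one diverges as $x \to \infty$, so $u$ is bounded above.
If $a_1 < 0 < b_3$, we pass this bound around the loop:
\begin{equation} \label{loop}
\sup u < \infty
\;\overset{\text{(b)}}{\Longrightarrow}\; \inf w > -\infty
\;\overset{\text{(a)}}{\Longrightarrow}\; \inf u > -\infty
\;\overset{\text{(b)}}{\Longrightarrow}\; \sup w < \infty .
\end{equation}
If $a_1 = 0 < b_3$, then $a_3 \le -1$, and the first integral diverges also as $x \to 0$.
So $u$ is bounded, and (b) bounds $w$.
If $a_1 < 0 = b_3$, then $b_1 \le -1$, and the second integral diverges both as $y \to \infty$ and as $y \to 0$.
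So $w$ is bounded, and (a) bounds $u$.

\subsubsection{Necessity of condition~\eqref{cond}} \label{sec:nec}

If $a_1 = b_3 = 0$, then $V$ is a constant of motion by~\eqref{Vdot}, and no non-constant solution converges to $(1,1)$.

Let $a_1 = 0$ and $a_3 > -1$. Then $\dot x = y^{b_1} - 1$ depends on $y$ only.
Choose an interval $I = [\eta-\delta,\eta+\delta] \subset (0,\infty)$ with $\delta>0$ on which $y^{b_1} < 1$.
By compactness of $I$, there is $M>0$ such that
\[
|\dot y| \le M (1 + x^{a_3}) (-\dot x) \quad \text{for all } x > 0 \text{ and } y \in I .
\]
Since $a_3 > -1$, we can choose $\xi > 0$ with $M \int_0^\xi (1+s^{a_3}) \ds < \delta$.
As long as the solution starting at $(\xi,\eta)$ has $y \in I$, it satisfies
\[
|y(t) - \eta| \le M \int_{x(t)}^{\xi} (1 + s^{a_3}) \ds < \delta .
\]
Hence $y$ never reaches an endpoint of $I$. As $1 \notin I$, the solution does not converge to $(1,1)$.

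Let $b_3 = 0$ and $b_1 > -1$. Then $\dot y = K(1-x^{a_3})$ depends on $x$ only.
For $x$ in a compact interval on which $x^{a_3} > 1$, we have $|\dot x| \le M (1+y^{b_1}) (-\dot y)$ for some $M>0$,
and the same argument applies with $x$ and $y$ interchanged. \qed

\subsection{Global stability for all rate constants: Theorem~\ref{thm:main}}

The implication (i) $\Rightarrow$ (ii) is trivial.

Assume (ii). By Section~\ref{sec:ode}, the equilibrium of the ODE~\eqref{ode_K} is globally asymptotically stable for every $K>0$.
Hence $\det J = -K \det C \ge 0$ and $\tr J = a_1 - K b_3 \le 0$ for every $K>0$.
Thus $\det C < 0$, and letting $K \to 0$ and $K \to \infty$ gives $a_1 \le 0 \le b_3$.
If $a_1 b_3 \neq 0$, this is the first case of (iii).
Otherwise $a_3 b_1 = - \det C > 0$, and Proposition~\ref{prop:negative} yields~\eqref{cond}.
Since $a_3$ and $b_1$ have the same sign, we are in the second or third case of (iii).

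Assume (iii) and let $k$ be arbitrary.
If $a_3 b_1 \le 0$, we are in the first case of (iii), and Proposition~\ref{prop:dominant} applies.
If $a_3 b_1 > 0$, condition~\eqref{cond} holds, and Proposition~\ref{prop:negative} applies.
This proves (i). \qed


\begin{thebibliography}{10}

\bibitem{BHM}
B.~Boros, J.~Hofbauer, and S.~M\"uller.
\newblock On global stability of the {L}otka reactions with generalized mass-action kinetics.
\newblock {\em Acta Appl. Math.}, 151:53--80, 2017.
\newblock Theorem numbers refer to arXiv:1611.05748.

\bibitem{BHMR}
B.~Boros, J.~Hofbauer, S.~M\"uller, and G.~Regensburger.
\newblock Planar {S}-systems: Global stability and the center problem.
\newblock arXiv:1707.02104, 2017.

\bibitem{BS}
D.~Bors and R.~Sta\'nczy.
\newblock Generalized {K}olmogorov systems with applications to astrophysics and biology.
\newblock arXiv:2604.09720, 2026.

\bibitem{DFFS}
A.~Dancs\'o, H.~Farkas, M.~Farkas, and G.~Szab\'o.
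\newblock Investigations into a class of generalized two-dimensional {L}otka-{V}olterra schemes.
\newblock {\em Acta Appl. Math.}, 23(2):103--127, 1991.

\bibitem{FN}
H.~Farkas and Z.~Noszticzius.
\newblock Generalized {L}otka-{V}olterra schemes and the construction of two-dimensional explodator cores and their {L}iapunov functions via ``critical'' {H}opf bifurcations.
\newblock {\em J. Chem. Soc. Faraday Trans. II}, 81(10):1487--1505, 1985.

\bibitem{FBJ}
H.~R. Feyzmahdavian, B.~Besselink, and M.~Johansson.
\newblock Stability analysis of monotone systems via max-separable {L}yapunov functions.
\newblock arXiv:1607.07966, 2016.

\bibitem{K}
A.~Korobeinikov.
\newblock Lyapunov functions and global stability for {SIR} and {SIRS} epidemiological models with non-linear transmission.
\newblock {\em Bull. Math. Biol.}, 68(3):615--626, 2006.

\bibitem{lotka}
A.~J. Lotka.
\newblock Undamped oscillations derived from the law of mass action.
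\newblock {\em J. Am. Chem. Soc.}, 42:1595--1599, 1920.

\bibitem{MR}
S.~M\"uller and G.~Regensburger.
\newblock Generalized mass action systems: {C}omplex balancing equilibria and sign vectors of the stoichiometric and kinetic-order subspaces.
\newblock {\em SIAM J. Appl. Math.}, 72:1926--1947, 2012.

\bibitem{T}
G.~Teschl.
\newblock {\em Ordinary Differential Equations and Dynamical Systems}, volume 140 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2012.

\end{thebibliography}


\section*{Appendix: Planar S-systems}

This appendix is not needed for Theorem~\ref{thm:main}.
In a planar S-system, each component of the vector field is a difference of two arbitrary monomials.
After scaling a positive equilibrium to $(1,1)$ and dividing by a monomial, it takes the form
\[
\dot x = y^q \left( x^{a_1} y^{b_1} - 1 \right), \qquad
\dot y = K x^p \left( 1 - x^{a_3} y^{b_3} \right)
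\]
with $p,q \in \R$.
In this notation, and for $\det C \neq 0$, Theorem~3 in~\cite{BHMR} says that $(1,1)$ is globally asymptotically stable for all $K>0$ if and only if
$\det C < 0$, $a_1 \le 0 \le b_3$, $(a_1,b_3) \neq (0,0)$, and
\begin{align*}
\min(p,p+a_3) &\le -1 \le \max(p,p+a_3) \quad \text{if } a_1 = 0 , \\
\min(q,q+b_1) &\le -1 \le \max(q,q+b_1) \quad \text{if } b_3 = 0 .
\end{align*}

The Jacobian matrix~\eqref{J} and the signs~\eqref{signs} do not depend on $p$ and $q$,
and the proof in Section~\ref{sec:proofs} carries over with three changes.
\begin{itemize}
\item
In~\eqref{V}, multiply the two integrands by $s^p$ and $s^q$, respectively.
This multiplies the expression~\eqref{Vdot} by $x^p y^q$.
\item
The first integral now diverges at $\infty$ if and only if $\max(p,p+a_3) \ge -1$,
and at $0$ if and only if $\min(p,p+a_3) \le -1$, and likewise for the second.
Thus the displayed conditions mean divergence at both ends, as used in Subsection~\ref{sec:suff} for $a_1 b_3 = 0$.
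Divergence at one end always holds.
This suffices for $a_1 < 0 < b_3$, because (a) closes the chain~\eqref{loop} to a cycle.
\item
If $a_1 = 0$ and the first integral converges at one end, then so does $\int s^p (1+s^{a_3}) \ds$.
In Subsection~\ref{sec:nec}, choose $I$ such that $x$ moves towards that end,
use $|\dot y| \le M x^p (1+x^{a_3}) \, |\dot x|$, and take $\xi$ close to that end.
The case $b_3 = 0$ is symmetric.
\end{itemize}

\end{document}
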